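\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\spec}{Sp}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\inn}{\operatorname{int}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{exam}[deff]{Examples}
\theoremstyle{plain}
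\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}

\title[Carleson measures and hyperbolic spectra]{Carleson Measures on Bernstein Spaces and Gromov Hyperbolicity of the Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Math Subject Classification 2020} 32A15, 32A37, 42B25, 52A20.}

\begin{document}

\begin{abstract}
We study Carleson measures, with no restriction on their support, for the Bernstein spaces $\Bc^p_K$ associated with a convex body $K\subseteq\R^m$, both on $\R^m$ and on Siegel CR manifolds. Testing on single wave packets gives a necessary geometric condition, analogous to Carleson's box condition. On $\R^m$, $m\geq 2$, we prove that it characterizes the $p$-Carleson measures if and only if $p>2$ and the Hilbert metric of $K$ is Gromov hyperbolic. For hyperbolic spectra, which include balls and all convex bodies with real analytic boundary, we characterize the $q$-Carleson measures on every Siegel CR manifold whenever $2\leq p\leq q<\infty$ and $q>2$.
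\end{abstract}
\maketitle

\section{Introduction}

For $\kappa>0$ and $p\in(0,\infty)$, the classical Bernstein space $\Bc^p_\kappa$ consists of the entire functions $f$ on $\C$ such that $f(w)=O(\ee^{\kappa\abs{\Im w}})$ and $f|_\R\in L^p(\R)$. When $p\leq q<\infty$, it embeds into $L^q(\mu)$ exactly when
\begin{equation}\label{eq:1d}
\int_{\abs{w-x}\leq R}\ee^{q\kappa\abs{\Im w}}\,\dd\mu(w)\leq CR^{q/p}\qquad(x\in\R,\ R\geq1).
\end{equation}
This is a consequence of the theorems of Carleson~\cite{Carleson} and Duren~\cite{Duren} in the two half-planes (cf.~\cite[Proposition 3.11]{CP}).

In several variables, the interval $[-\kappa,\kappa]$ is replaced by a convex body $K$ in the dual of a real vector space $F$ of dimension $m$. More generally, Calzi and Peloso~\cite{Bernstein} associate Bernstein spaces $\Bc^p_K(\Nc)$ with the Siegel CR manifolds
\[
\Nc\cong\{(\zeta,z)\in E\times F_\C\colon \Im z=\Phi(\zeta)\},
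\]
where $E$ is a complex vector space of dimension $n$ and $\Phi$ is a hermitian map. The usual Paley--Wiener spaces on $\R^m$ correspond to $n=0$. A point of $E\times F_\C$ is determined by its projection $g=(\zeta,\Re z)\in\Nc$ and by its \emph{height} $h=\Im z-\Phi(\zeta)\in F$.

The $q$-Carleson measures of bounded height for these spaces are characterized in~\cite[Theorem 3.10]{CP}. The general case is left open there. It is pointed out that, for polyhedral $K$, the problem essentially amounts to the one for Hardy spaces on tubes over the tangent cones, and that no such reduction is available in general. For the Hardy spaces of the bidisc, the box condition is not sufficient, by Carleson's counterexample~\cite{Carleson2}, and Limani, Perfekt and Rydhe~\cite{LPR} have recently announced that Chang's condition on open sets~\cite{Chang} is not necessary. As far as we know, the literature contains no description of the $p$-Carleson measures for $\Bc^p_K$ for any convex body of dimension $m\geq2$.

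\medskip

We shall see that curved spectra behave better than polyhedral ones. With an interior point $\lambda$ of $K$ we associate the box $Q_\lambda\subseteq\Nc$ which is dual to the Macbeath region $K\cap(2\lambda-K)$. If $n=0$, $K$ is the unit ball and $\abs\lambda=1-1/R$, then $Q_\lambda$ is essentially a tube of length $R$ and radius $R^{1/2}$ in the direction of $\lambda$. Our analogue of~\eqref{eq:1d} is
\begin{equation}\label{eq:cyl}
\int_{g_0Q_\lambda\times F}\ee^{-q\ip{\lambda,h}}\,\dd\mu(g,h)\leq C\abs{Q_\lambda}^{q/p}\qquad(g_0\in\Nc,\ \lambda\in\inn K).
\end{equation}
This condition is always necessary (cf.~Proposition~\ref{prop:nec}). We prove that \emph{it is sufficient when the Hilbert metric of $K$ is Gromov hyperbolic, $2\leq p\leq q<\infty$ and $q>2$} (cf.~Theorem~\ref{teo:A}). For $p=q$ the result is sharp, both in the exponent and in the geometry: if $m\geq2$ and $n=0$, then \emph{\eqref{eq:cyl} characterizes the $p$-Carleson measures if and only if $p>2$ and $K$ is Gromov hyperbolic}. The same holds for every $n$ when the forms $\ip{\lambda,\Phi}$, $\lambda\in K$, are positive definite (cf.~Theorem~\ref{teo:B}). Thus, for the Paley--Wiener spaces of a disc, Carleson's theorem holds for every $p>2$ and fails for $p=2$. We do not treat the ranges $q<p$ and $p<\min(2,q)$.

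The threshold $p>2$ is familiar in time-frequency analysis. It occurs in the single annulus theorem of Lacey and Li~\cite{LaceyLi} and in the wave packet embedding of Do and Thiele~\cite{DoThiele}, and our selection of tiles follows Fefferman~\cite{Fefferman} and Lacey and Thiele~\cite{LaceyThiele}. The additional difficulty here is that~\eqref{eq:cyl} allows $\mu$ to grow exactly as fast as a wave packet decays in the imaginary directions, so that the usual polynomial losses in the tails cannot be absorbed. We show that, outside an exceptional set, $f$ is dominated with no such loss by one of the exponentials $\ee^{i\ip{\lambda,z}}$ attached to the selected tiles. On the exceptional set, where two frequencies compete, we gain an exponential factor.

\medskip

Section~\ref{sec:2} fixes the notation. In Section~\ref{sec:3} we express hyperbolicity as an engulfing property of the caps of $K$, by means of a theorem of Benoist~\cite{Benoist}. Section~\ref{sec:4} contains the embedding theorem, with two consequences: a maximal Plancherel--P\'olya inequality and the reproducing kernel thesis (cf.~Corollaries~\ref{cor:max} and~\ref{cor:rkt}). The counterexamples are constructed in Section~\ref{sec:5}.

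\section{Bernstein Spaces on Siegel CR Manifolds}\label{sec:2}

Let $E$ and $F$ be a complex and a real hilbertian space, of dimensions $n\geq0$ and $m\geq1$, and put $d\coloneqq n+m$. Let $\Phi\colon E\times E\to F_\C$ be hermitian, write $\Phi(\zeta)\coloneqq\Phi(\zeta,\zeta)$, and assume that
\[
\Lambda_+\coloneqq\{\lambda\in F'\colon\ip{\lambda,\Phi(\zeta)}>0\text{ for every }\zeta\neq0\}
\]
is not empty. If $n=0$, then $\Lambda_+=F'$. The group $\Nc$ is $E\times F$ with the product
\[
(\zeta,x)(\zeta',x')=(\zeta+\zeta',x+x'+2\Im\Phi(\zeta,\zeta')).
\]
We identify $(\zeta,x+i\Phi(\zeta)+ih)\in E\times F_\C$ with $(g,h)\in\Nc\times F$, where $g=(\zeta,x)$, and we write $f_h(g)$ for the value of $f$ at this point. Left translations in $g$ are complex affine maps of $E\times F_\C$. Lebesgue measures are denoted by $\abs{\,\cdot\,}$.

A \emph{convex body} is a compact convex set with non-empty interior. We fix a convex body $K\subseteq\overline{\Lambda_+}$, and set $H_K(h)\coloneqq\max_{\lambda\in K}\ip{-\lambda,h}$. The space $\Bc^p_K(\Nc)$ consists of the entire functions $f$ on $E\times F_\C$ such that $f_0\in L^p(\Nc)$ and $\ee^{-H_K(h)}f_h(g)$ is bounded. Its quasi-norm $\norm{f_0}_p$ is left-invariant, and (cf.~\cite[Theorem 1.7]{Bernstein})
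\begin{equation}\label{eq:PP}
\norm{f_h}_p\leq\ee^{H_K(h)}\norm{f_0}_p\qquad(h\in F).
\end{equation}
A positive Radon measure $\mu$ on $E\times F_\C$ is \emph{$q$-Carleson} for $\Bc^p_K(\Nc)$ if $\norm f_{L^q(\mu)}\leq C\norm{f_0}_p$ on this space.

For $\varphi\in C^\infty_c(F')$ and $f\in\Bc^p_K(\Nc)$, consider the entire function
\[
\varphi(D)f(\zeta,z)\coloneqq\int_Ff(\zeta,z-x)\check\varphi(x)\,\dd x,\qquad\check\varphi(x)\coloneqq(2\pi)^{-m}\int_{F'}\varphi(\lambda)\ee^{i\ip{\lambda,x}}\,\dd\lambda.
\]
The operator $\varphi(D)$ commutes with left translations. By the Paley--Wiener--Schwartz theorem, $f_0(\zeta,\,\cdot\,)$ has spectrum in $K$. Hence $\varphi(D)f$ depends only on the values of $\varphi$ near $K$, and equals $f$ if $\varphi=1$ there. A shift of the contour gives
\begin{equation}\label{eq:shift}
(\varphi(D)f)_h=\big((\ee^{-\ip{\,\cdot\,,h}}\varphi)(D)f\big)_0 .
\end{equation}

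Unless otherwise stated, the constants $C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $\Phi,K,p,q$.

\begin{deff}
Let $\omega\subseteq K$ be a convex body. For an affine function $u$ on $F'$, set $\osc_\omega u\coloneqq\max_\omega u-\min_\omega u$. Define
\[
\abs{(\zeta,x)}_\omega\coloneqq\max\Big(\max_\omega\ip{\,\cdot\,,\Phi(\zeta)},\ \osc_\omega\ip{\,\cdot\,,x}\Big),
\]
$Q_\omega(R)\coloneqq\{g\in\Nc\colon\abs g_\omega\leq R\}$, and $v_\omega\coloneqq\abs{Q_\omega(1)}$. For $\lambda\in\inn K$, put $M_\lambda\coloneqq K\cap(2\lambda-K)$ and $Q_\lambda\coloneqq Q_{M_\lambda}(1)$.
\end{deff}

We have $\abs{g^{-1}}_\omega=\abs g_\omega$ and $\abs{Q_\omega(R)}=R^dv_\omega$. Since the forms $\ip{\lambda,\Phi}$, $\lambda\in K$, are positive, the Cauchy--Schwarz inequality gives $\abs{gg'}_\omega\leq3(\abs g_\omega+\abs{g'}_\omega)$. Consequently, for $R\geq1$ the set $Q_\omega(R)$ is covered by $\lesssim R^d$ left translates of $Q_\omega(1)$. By John's theorem, the set where $\osc_\omega\ip{\,\cdot\,,x}\leq1$ has measure $\asymp1/\abs\omega$ in $F$. In particular, $v_\omega\gtrsim1/\abs\omega\gtrsim1$.

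\begin{lem}\label{lem:vol}
Let $\omega\subseteq\omega'\subseteq K$ be convex bodies with $\abs{\omega'}\leq R\abs\omega$. Then $\osc_{\omega'}u\leq mR\osc_\omega u$ for every affine $u$, and $\abs{\,\cdot\,}_\omega\leq\abs{\,\cdot\,}_{\omega'}\leq2mR\abs{\,\cdot\,}_\omega$.
\end{lem}

\begin{proof}
We may assume that $\abs{\nabla u}=1$. Let $S$ be the largest area of a section of $\omega'$ by a level set of $u$. Then $\abs\omega\leq S\osc_\omega u$, while $\omega'$ contains a double cone of volume $S\osc_{\omega'}u/m$. This proves the first assertion, and the second one follows.
\end{proof}

\section{Hyperbolic Spectra}\label{sec:3}

\begin{deff}
For $h\in F$, let $\ell_h\coloneqq\ip{\,\cdot\,,h}+H_K(h)$. These are exactly the affine functions whose minimum on $K$ is $0$. The \emph{caps} of $K$ are the convex bodies
\[
C_h\coloneqq\{\lambda\in K\colon\ell_h(\lambda)\leq1\}.
\]
We say that $K$ has the \emph{engulfing property}, with constant $\kappa\geq1$, if
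\[
C_h\cap C_{h'}\neq\emptyset\quad\Longrightarrow\quad C_h\subseteq C_{h'/\kappa}\ \text{ or }\ C_{h'}\subseteq C_{h/\kappa}.
\]
In this case we set $\omega^*\coloneqq\omega+\frac1{4\kappa}(\omega-\omega)$ for every cap $\omega$. We denote by $\Delta(\omega,\omega')$ the infimum of the volumes of the caps which contain $\omega\cup\omega'$. Thus $\Delta(\omega,\omega)=\abs\omega$.
\end{deff}

If $a\in K$, $\ell_h(a)=0$ and $t\geq1$, then $C_{h/t}\subseteq a+t(C_h-a)$, whence
\begin{equation}\label{eq:doub}
\abs{C_{h/t}}\leq t^m\abs{C_h}.
\end{equation}
The function $t\mapsto\abs{C_{h/t}}$ is continuous, and equals $\abs K$ for $t\geq\max_K\ell_h$.

\begin{lem}\label{lem:caps}
Assume that $K$ has the engulfing property with constant $\kappa$. Then there is $\gamma>0$ such that, for all caps $\omega,\omega',\omega''$:
\begin{enumerate}
\item $\Delta(\omega,\omega'')\leq\kappa^m\max(\Delta(\omega,\omega'),\Delta(\omega',\omega''))$;
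\item if $\omega^*\cap\omega'^*\neq\emptyset$, then $\Delta(\omega,\omega')\leq(2\kappa)^m\max(\abs\omega,\abs{\omega'})$;
\item if $\omega'\subseteq\omega$, then $\osc_{\omega'}u\lesssim(\abs{\omega'}/\abs\omega)^\gamma\osc_\omega u$ for every affine $u$.
\end{enumerate}
In particular, $K$ is strictly convex.
\end{lem}

\begin{proof}
(1) By~\eqref{eq:doub}, two caps which meet lie in a cap whose volume is at most $\kappa^m$ times the larger of their volumes. The assertion follows.

(2) Write $\omega=C_h$ and $\omega'=C_{h'}$, and let $t\geq1$ be the least number for which $C_{h/t}$ meets $C_{h'/t}$. By symmetry, assume that $C_{h'/t}\subseteq C_{h/(\kappa t)}$. There are $\lambda\in\omega$, $\lambda'\in\omega'$, $v\in\omega-\omega$ and $v'\in\omega'-\omega'$ with $\lambda'=\lambda+(v-v')/(4\kappa)$. Hence $\ell_h(\lambda')\leq5/4+t/4$. By minimality, $t\leq5/4+t/4$, so that $C_{h/2}$ meets $C_{h'/2}$.

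(3) We first find $L>1$ such that
\begin{equation}\label{eq:half}
\osc_{C_{Lh}}u\leq\tfrac12\osc_{C_h}u\qquad\text{whenever }\max_K\ell_h\geq1 .
\end{equation}
Put $\eta\coloneqq1/(16\kappa)$ and $L\coloneqq8(4\kappa)^J$, with an integer $J>2/\eta$. Suppose that $\osc_{C_h}u=1$ and that $u(\lambda_+)-u(\lambda_-)>1/2$ for some $\lambda_\pm\in C_{Lh}$. The function
\[
r(t)\coloneqq\max\{u(\lambda)\colon\lambda\in K,\ \ell_h(\lambda)=t\}
\]
is concave on $[0,\max_K\ell_h]$, and has total variation at most $2$ on $[0,1]$. Hence it oscillates by at most $\eta$ on some interval $[t,4\kappa t]\subseteq[1/L,1/8]$. Moving from $\lambda_+$ towards a point of $K$ where $\ell_h=1$, we see that $r(t)\geq u(\lambda_+)-1/8>u(\lambda_-)+3/8$.

Let $b$ be the slope of a supporting line of $r$ at $t_1\coloneqq2\kappa t$, so that $\abs bt_1\leq2\eta$. The affine function $\ell'\coloneqq r(t_1)+b(\ell_h-t_1)-u$ is non-negative on $K$, and vanishes at some $\lambda_1\in K$ with $\ell_h(\lambda_1)=t_1$. The caps $\{\ell_h\leq t\}$ and $\{\ell'\leq3\eta\}$ meet at a point where the maximum $r(t)$ is attained. The first one contains $\lambda_-$, where $\ell'>3/8-3\eta\geq3\kappa\eta$. The second one contains $\lambda_1$, where $\ell_h>\kappa t$. This contradicts the engulfing property and proves~\eqref{eq:half}.

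Now let $\omega'=C_h\subseteq\omega$. We may assume that $\omega'\neq K$, and choose $t\in[1,\max_K\ell_h]$ with $\abs{C_{h/t}}=\abs\omega$. Then $t^m\geq\abs\omega/\abs{\omega'}$. Iterating~\eqref{eq:half}, we get $\osc_{\omega'}u\leq2t^{-\log2/\log L}\osc_{C_{h/t}}u$. Since $C_{h/t}$ and $\omega$ lie in a cap of volume at most $\kappa^m\abs\omega$, Lemma~\ref{lem:vol} gives $\osc_{C_{h/t}}u\lesssim\osc_\omega u$. This proves (3).

Finally, for $h\neq0$ the face $K\cap\{\ell_h=0\}$ lies in caps of arbitrarily small volume, so that it is a single point by (3).
\end{proof}

If $K$ does not have the engulfing property, then for every $\delta\in(0,1)$ there are $h_1,h_2\in F$ and $\lambda_0,\lambda_1,\lambda_2\in K$ such that
\begin{equation}\label{eq:corner}
\ell_{h_j}(\lambda_j)=1,\qquad\ell_{h_j}(\lambda_k)\leq\delta\qquad(j=1,2;\ k=0,1,2;\ k\neq j).
\end{equation}
Indeed, take two caps $\{\ell_{h_j}\leq\delta\}$ which violate the property for $\kappa=1/\delta$, let $\lambda_0$ be a common point, and find $\lambda_1,\lambda_2$ by convexity. We denote by $T$ the open triangle with vertices $(0,0),(1,0),(0,1)$.

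\begin{lem}\label{lem:corner}
Assume that $K$ does not have the engulfing property, and let $X\subseteq T$ be compact. Then there are $h_1,h_2\in F$ and an affine map $\iota\colon\R^2\to F'$ such that $\iota(X)\subseteq\inn K$ and $(\ell_{h_1},\ell_{h_2})\circ\iota$ is the identity.
\end{lem}

\begin{proof}
Take $\delta$ small in~\eqref{eq:corner} and move the $\lambda_k$ slightly into $\inn K$. Their images under $(\ell_{h_1},\ell_{h_2})$ are then the vertices of a triangle which contains $X$. Let $\iota$ send these vertices back to the $\lambda_k$.
\end{proof}

The Hilbert distance $d_\Omega$ of an open convex set $\Omega$ containing no lines is the logarithm of the cross-ratio formed by two points and the endpoints of the chord through them. Affine maps between such sets do not increase it. We use the following result of Benoist~\cite[Proposition 1.6]{Benoist}: if $d_{\inn K}$ is not Gromov hyperbolic, then some sequence of projective images of $K$ converges, in the Hausdorff distance, to a convex body which is not strictly convex.

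\begin{prop}\label{prop:hyp}
The body $K$ has the engulfing property if and only if $d_{\inn K}$ is Gromov hyperbolic.
\end{prop}

In this case we simply say that $K$ is \emph{hyperbolic}.

\begin{proof}
Assume that the engulfing property fails, and put $\Omega\coloneqq(0,\infty)^2$. For every convex body $X\subseteq T$, Lemma~\ref{lem:corner} gives $\iota$ with
\[
d_\Omega(s,t)\leq d_{\inn K}(\iota s,\iota t)\leq d_{\inn X}(s,t)\qquad(s,t\in\inn X).
\]
Now $d_{\inn X}\to d_T$ as $X$ exhausts $T$, while $d_\Omega(\varepsilon s,\varepsilon t)=d_\Omega(s,t)$ and $d_T(\varepsilon s,\varepsilon t)\to d_\Omega(s,t)$ as $\varepsilon\to0^+$. Hence every finite subset of $\Omega$ embeds into $\inn K$ with an arbitrarily small error. Since $(\Omega,d_\Omega)$ is isometric to a normed plane, Gromov's four-point inequality fails in $\inn K$ for every constant.

Conversely, assume that $d_{\inn K}$ is not Gromov hyperbolic, and let $K_\infty$ be the limit given by Benoist's theorem. By Lemma~\ref{lem:caps}, $K_\infty$ satisfies~\eqref{eq:corner} for every $\delta$. Regard affine functions as linear forms on the cone over $\{1\}\times K_\infty$. The forms $1,\delta^{-1/2}\ell_{h_1},\delta^{-1/2}\ell_{h_2}$ and the vectors $(1,\lambda_0),\delta^{1/2}(1,\lambda_1),\delta^{1/2}(1,\lambda_2)$ have pairings equal to $1$ on the diagonal and at most $\delta^{1/2}$ elsewhere. After a small perturbation, the forms are strictly positive and the vectors are interior, so that this configuration persists for the bodies close to $K_\infty$. Projectively equivalent bodies have linearly isomorphic cones. Thus the cone over $\{1\}\times K$ carries non-negative forms $u_j$ and contains vectors $w_j$, $j=0,1,2$, with $u_j(w_j)=1$ and $u_j(w_k)\leq2\delta^{1/2}$ for $j\neq k$.

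Let $e_j$ be the first coordinate of $w_j$. After relabelling and a common rescaling, $e_1,e_2\leq e_0=1$. Then $w_0'\coloneqq w_0$ and $w_j'\coloneqq w_j+(1-e_j)w_0$, $j=1,2$, lie in $\{1\}\times K$. For $j=1,2$ we have $u_j(w_j')\geq1$, and $u_j(w'_k)\leq4\delta^{1/2}$ for $k\neq j$. The two caps $\{u_j-\min_Ku_j\leq4\delta^{1/2}\}$ show that an engulfing constant would be at least $(4\delta^{1/2})^{-1}-1$. Since $\delta$ is arbitrary, there is none.
\end{proof}

\begin{exam}
Intervals are hyperbolic. So are the convex bodies with a $C^2$ boundary of positive curvature and those with a real analytic boundary. In the plane, $K$ is hyperbolic exactly when $\partial K$ is locally the graph of a strictly convex $C^1$ function with quasisymmetric derivative (cf.~\cite{Benoist}). For $m\geq2$, no polytope is hyperbolic.
\end{exam}

\section{Carleson Measures}\label{sec:4}

\begin{deff}
For $p,q\in(0,\infty)$ and a positive Radon measure $\mu$ on $E\times F_\C$, set
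\[
[\mu]_{p,q}\coloneqq\sup_{g_0\in\Nc,\ \lambda\in\inn K}\abs{Q_\lambda}^{-q/p}\int_{g_0Q_\lambda\times F}\ee^{-q\ip{\lambda,h}}\,\dd\mu(g,h).
\]
\end{deff}

\begin{prop}\label{prop:nec}
Take $p,q\in(0,\infty)$. If $\int\abs f^q\,\dd\mu\leq B\norm{f_0}_p^q$ for every $f\in\Bc^p_K(\Nc)$, then $[\mu]_{p,q}\lesssim B$.
\end{prop}

\begin{proof}
Fix $\lambda\in\inn K$ and an integer $k>1/p$. By John's theorem, there is a basis $(e_j)$ of $F'$ whose parallelotope $\Pi\coloneqq\sum_j[-e_j,e_j]$ satisfies $2k\Pi\subseteq M_\lambda-\lambda\subseteq C\Pi$. Define
\[
f^\lambda(\zeta,z)\coloneqq\ee^{i\ip{\lambda,z}}\prod_{j=1}^m\left(\frac{\sin\ip{e_j,z}}{\ip{e_j,z}}\right)^k,
\]
so that
\begin{equation}\label{eq:test}
\abs{f^\lambda(\zeta,x+iy)}\lesssim\exp\Big(-\ip{\lambda,y}+k\sum_j\abs{\ip{e_j,y}}\Big)\prod_j(1+\abs{\ip{e_j,x}})^{-k}.
\end{equation}
For $y=\Phi(\zeta)+h$, the exponent is at most $H_K(h)-\frac12\ip{\lambda,\Phi(\zeta)}$. Since $\max_{M_\lambda}\ip{\,\cdot\,,\Phi(\zeta)}\leq2\ip{\lambda,\Phi(\zeta)}$, we get $f^\lambda\in\Bc^p_K(\Nc)$ and $\norm{f^\lambda_0}_p^p\lesssim\abs{Q_\lambda}$. On the other hand, $\abs{\sin w}\gtrsim\abs w$ on the whole strip $\abs{\Re w}\leq1$, so that $\abs{f^\lambda_h(g)}\gtrsim\ee^{-\ip{\lambda,h}}$ on $Q_\lambda\times F$. It remains to test on the left translates of $f^\lambda$.
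\end{proof}

\begin{teo}\label{teo:A}
Let $K\subseteq\overline{\Lambda_+}$ be a hyperbolic convex body, and take $2\leq p\leq q<\infty$ with $q>2$. A positive Radon measure $\mu$ on $E\times F_\C$ is $q$-Carleson for $\Bc^p_K(\Nc)$ if and only if $[\mu]_{p,q}<\infty$. The norm of the embedding is comparable to $[\mu]_{p,q}^{1/q}$.
\end{teo}

The proof requires some definitions and four lemmas. In the rest of this section, $K$ has the engulfing property with constant $\kappa$.

\begin{deff}
A \emph{tile} is a pair $\tau=(g_\tau,\omega_\tau)$, with $g_\tau\in\Nc$ and $\omega_\tau$ a cap. We write $\abs g_\tau\coloneqq\abs{g_\tau^{-1}g}_{\omega_\tau}$, $Q_\tau(R)\coloneqq g_\tau Q_{\omega_\tau}(R)$, $v_\tau\coloneqq v_{\omega_\tau}$ and $\Delta(\tau,\sigma)\coloneqq\Delta(\omega_\tau,\omega_\sigma)$. For $R\geq1$, we write $\tau\prec_R\sigma$ if
\[
\Delta(\tau,\sigma)\leq R\abs{\omega_\tau}\qquad\text{and}\qquad g_\tau\in Q_\sigma(R),
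\]
and $\tau\sim_R\sigma$ if $\tau\prec_R\sigma\prec_R\tau$.
\end{deff}

By Lemma~\ref{lem:vol},
\begin{equation}\label{eq:comp}
\Delta(\tau,\sigma)\leq R\abs{\omega_\tau}\quad\Longrightarrow\quad\abs{\,\cdot\,}_{\omega_\sigma}\lesssim R\abs{\,\cdot\,}_{\omega_\tau}\ \text{ and }\ v_\tau\lesssim R^dv_\sigma .
\end{equation}
If moreover $Q_\tau(1)$ meets $Q_\sigma(1)$, then $\tau\prec_{CR}\sigma$. Likewise, $\tau\prec_R\sigma$ implies $1+\abs{\,\cdot\,}_\sigma\lesssim R(1+\abs{\,\cdot\,}_\tau)$, and $\tau\prec_R\tau'\prec_R\sigma$ implies $\tau\prec_{CR^2}\sigma$.

\begin{deff}
For a function $\psi$ on $\Nc$, let $\spec\psi$ be the closure of the union of the spectra of the functions $\psi(\zeta,\,\cdot\,)$. A \emph{packet} for the tile $\tau$ is a measurable $\psi$ such that
\[
\abs\psi\leq v_\tau^{-1}(1+\abs{\,\cdot\,}_\tau)^{-4d-2}\qquad\text{and}\qquad\spec\psi\subseteq\omega_\tau^* .
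\]
Consider a set of tiles $\tau$, each with a packet $\psi_\tau$. We call it \emph{separated} if $Q_\tau(1)\cap Q_{\tau'}(1)=\emptyset$ whenever $\tau\neq\tau'$ and there is a member $\tau''$ (possibly $\tau$ or $\tau'$) such that $\abs{\omega_{\tau''}}\leq\min(\abs{\omega_\tau},\abs{\omega_{\tau'}})$ and $\spec\psi_{\tau''}$ meets both $\spec\psi_\tau$ and $\spec\psi_{\tau'}$.

A function $\varphi\in C^\infty_c(F')$ is \emph{$B$-adapted} to the cap $\omega$ if it is supported in $\omega^*$ and $\abs{\partial_{w_1}\cdots\partial_{w_j}\varphi}\leq B$ for $0\leq j\leq4d+2$ and $w_1,\dots,w_j\in\omega-\omega$.
\end{deff}

Mollifying an indicator function after an affine normalization, we find for every cap $\omega$ a function $\chi_\omega$ which is $C$-adapted to $\omega$ and equals $1$ on $\omega+\frac1{8\kappa}(\omega-\omega)$. For functions on $\Nc$ we write $\ip{u,\psi}\coloneqq\int u\overline\psi$.

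\begin{lem}\label{lem:rep}
Let $\varphi$ be $B$-adapted to $\omega$, and take $g\in\Nc$. There is a packet $\psi$ for $(g,\omega)$, with $\spec\psi$ contained in the support of $\varphi$, such that
\[
\abs{(\varphi(D)f)_0(g)}\lesssim B\abs{\ip{f_0,\psi}}\qquad(f\in\Bc^p_K(\Nc)).
\]
\end{lem}

\begin{proof}
We may assume that $g=(0,0)$. The set $U\coloneqq\{\zeta\colon\abs{(\zeta,0)}_\omega\leq1\}$ is circled, so that $\varphi(D)f(0,0)$ is the mean of $\varphi(D)f(\zeta,0)$ over $\zeta\in U$. The point $(\zeta,0)\in E\times F_\C$ has height $-\Phi(\zeta)$. Setting $\varphi_\zeta\coloneqq\ee^{\ip{\,\cdot\,,\Phi(\zeta)}}\varphi$, we obtain from~\eqref{eq:shift}
\[
\varphi(D)f(0,0)=\frac1{\abs U}\int_U\int_Ff_0(\zeta,x)\check\varphi_\zeta(-x)\,\dd x\,\dd\zeta .
\]
For $\zeta\in U$, the function $\varphi_\zeta$ is $CB$-adapted to $\omega$. Integration by parts gives $\abs{\check\varphi_\zeta(x)}\lesssim B\abs\omega(1+\osc_\omega\ip{\,\cdot\,,x})^{-4d-2}$. Since $v_\omega\asymp\abs U/\abs\omega$, the conjugate of the above kernel is $CB$ times a packet, as required.
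\end{proof}

The next two lemmas adapt the usual almost orthogonality and selection arguments of time-frequency analysis (cf.~\cite{LaceyThiele,DoThiele}).

\begin{lem}\label{lem:bessel}
Take a finite separated set of tiles and scalars with $\abs{c_\tau}\leq1$. Put $\Psi\coloneqq\sum c_\tau v_\tau\psi_\tau$ and $V\coloneqq\sum v_\tau$. Then $\norm\Psi_2^2\lesssim V$. If there is a tile $\sigma$ with $\tau\prec_R\sigma$ for every $\tau$, then $\norm\Psi_1\lesssim R^{2d}(v_\sigma V)^{1/2}$.
\end{lem}

\begin{proof}
Packets with disjoint spectra are orthogonal. Fix $\tau''$, and consider the $\tau$ such that $\abs{\omega_\tau}\geq\abs{\omega_{\tau''}}$ and $\spec\psi_\tau$ meets $\spec\psi_{\tau''}$. By Lemma~\ref{lem:caps}(2) and~\eqref{eq:comp},
\[
1+\abs g_{\tau''}\lesssim(1+\abs{g'}_{\tau''})(1+\abs{g'}_\tau)\qquad(g\in Q_\tau(1),\ g'\in\Nc).
\]
Therefore,
\[
v_\tau v_{\tau''}\abs{\ip{\psi_\tau,\psi_{\tau''}}}\leq\int_\Nc\frac{\dd g'}{(1+\abs{g'}_\tau)^{2d+2}(1+\abs{g'}_{\tau''})^{d+1}}\lesssim\int_{Q_\tau(1)}\frac{\dd g}{(1+\abs g_{\tau''})^{d+1}}.
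\]
These sets $Q_\tau(1)$ are pairwise disjoint, so that the sum over $\tau$ is $\lesssim v_{\tau''}$. This proves the first assertion. Only decay of order $2d+2$ was used.

Next, let $\norm x$ be a Euclidean norm on $F$ comparable to $\osc_{\omega_\sigma}\ip{\,\cdot\,,x}$, and define
\[
w(g_\sigma(\zeta,x))\coloneqq(1+\abs{(\zeta,0)}_{\omega_\sigma}^2+\norm x^2)^d .
\]
Then $w\asymp(1+\abs{\,\cdot\,}_\sigma)^{2d}\lesssim R^{2d}(1+\abs{\,\cdot\,}_\tau)^{2d}$. Since $w$ is a polynomial in $x$ for fixed $\zeta$, we have $\spec(w\psi_\tau)\subseteq\spec\psi_\tau$. The above argument thus gives $\norm{w\Psi}_2\lesssim R^{2d}V^{1/2}$. As $\norm{1/w}_2\lesssim v_\sigma^{1/2}$, the second assertion follows.
\end{proof}

\begin{lem}\label{lem:stop}
There are $R_0\geq1$ and $c\in(0,1)$ with the following property. Take $p\in[2,\infty)$, $u\in L^p(\Nc)$ and $\beta>0$, and call a tile \emph{$\beta$-large} if it has a packet $\psi$ with $\abs{\ip{u,\psi}}>\beta$. Then there is a finite separated set $\Sc_\beta$, with $\abs{\ip{u,\psi_\sigma}}>\beta$ for $\sigma\in\Sc_\beta$, such that every $\beta$-large tile $\tau$ satisfies $\tau\prec_{R_0}\sigma$ for some $\sigma\in\Sc_\beta$, and
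\[
\sum_{\sigma\in\Sc_\beta}v_\sigma\lesssim\beta^{-2}I_\beta,\qquad\text{where}\quad I_\beta\coloneqq\int_{\abs u>c\beta}\abs u^2 .
\]
\end{lem}

\begin{proof}
A $\beta$-large tile satisfies $\beta\lesssim\norm u_pv_\tau^{-1/p}$, so that the volumes of the corresponding caps are bounded away from $0$. Select tiles inductively. At each stage, consider the $\beta$-large tiles $\tau$ for which $\tau\prec_{R_0}\sigma$ fails for all the $\sigma$ already selected. Select one for which $\abs{\omega_\tau}$ is less than twice the infimum, together with a packet showing that it is $\beta$-large.

Suppose that $\tau,\tau',\tau''$ violate separation, with $\tau$ selected after $\tau'$. Then $\abs{\omega_{\tau'}}\leq2\abs{\omega_\tau}$, and Lemma~\ref{lem:caps} gives $\Delta(\tau,\tau')\lesssim\abs{\omega_\tau}$. Hence $\tau\prec_C\tau'$, which is excluded if $R_0\geq C$.

For finitely many selected tiles, form $\Psi$ and $V$ as in Lemma~\ref{lem:bessel}, with suitable unimodular $c_\tau$. Since $\norm\Psi_1\lesssim V$,
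\[
\beta V\leq\ip{u,\Psi}\leq Cc\beta V+C(I_\beta V)^{1/2}.
\]
For small $c$ this gives $V\lesssim\beta^{-2}I_\beta<\infty$. As $v_\tau\gtrsim1$, the selection terminates.
\end{proof}

The last lemma is needed only for $p=2$.

\begin{lem}\label{lem:count}
Take $u\in L^2(\Nc)$ with $\norm u_2=1$, $\theta>0$ and $r>1$. For every $\beta\in2^\Z$, let a finite separated set of tiles be given, with $\abs{\ip{u,\psi_\tau}}\geq\theta\beta$. Put $e_{\beta,\tau}\coloneqq\theta^2\beta^2v_\tau$. Then $e_{\beta,\tau}\lesssim1$ and
\[
\sum_{\beta,\tau}e_{\beta,\tau}^r\leq C_r\Big(\sup_{\beta,\tau}e_{\beta,\tau}\Big)^{(r-1)/2}.
\]
\end{lem}

\begin{proof}
The first assertion holds because $\norm{\psi_\tau}_2\lesssim v_\tau^{-1/2}$. Fix $e\in2^\Z$, and keep only the pairs with $e_{\beta,\tau}\in[e,2e)$. Let $N_\beta$ be their number for a given $\beta$, and let $\Psi_\beta\coloneqq\sum c_\tau v_\tau^{1/2}\psi_\tau$, with unimodular $c_\tau$ such that $\ip{u,\Psi_\beta}\geq e^{1/2}N_\beta$. The $v_\tau$ in this sum are comparable, so that $\norm{\Psi_\beta}_2^2\lesssim N_\beta$ by Lemma~\ref{lem:bessel}. Hence $N_\beta\lesssim1/e$.

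If $\tau$ and $\tau'$ correspond to $\beta<\beta'$, then
\[
(v_\tau v_{\tau'})^{1/2}\norm{\psi_\tau}_\infty\norm{\psi_{\tau'}}_1\lesssim(v_{\tau'}/v_\tau)^{1/2}\lesssim\beta/\beta' .
\]
Thus $\abs{\ip{\Psi_\beta,\Psi_{\beta'}}}\lesssim(N_\beta N_{\beta'})^{1/2}\min(1,\beta/(e\beta'))$. For any finite sum $N=\sum N_\beta$, we deduce that $eN^2\leq\norm{\sum\Psi_\beta}_2^2\lesssim N\log(2+1/e)$. So there are $\lesssim e^{-1}\log(2+1/e)$ pairs. Multiply by $(2e)^r$ and sum over $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:A}]
By Proposition~\ref{prop:nec}, it suffices to show that $\int\abs f^q\,\dd\mu\lesssim1$ when $[\mu]_{p,q}\leq1$ and $\norm{f_0}_p=1$. Put $r\coloneqq q/p$, and apply Lemma~\ref{lem:stop} to $f_0$ for every $\beta\in2^\Z$. Let $\lambda_\sigma$ be the centroid of $\omega_\sigma$. The letter $A$ runs through $1,2,4,\dots$, and $P(A)$ denotes a quantity of the form $CA^C$, which may change from line to line.

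Fix constants $R_1\geq R_0$ and $C_1\geq1$ as required in \textsc{step IV}; those requirements do not involve the constants chosen next. Put $R_A\coloneqq C_2A^{1/\gamma}$ and $\theta_A\coloneqq\ee^{-A/8}/P_0(A)$, where first $C_2$, and then $P_0$ of the above form, are chosen large in \textsc{step I}. We define two sets of exceptional tiles.
\begin{itemize}
\item $\Tc^1_{\beta,A}$ consists of the $\tau$ for which there are $\sigma,\sigma'\in\Sc_\beta$, possibly equal, with $\tau\prec_{R_1}\sigma$, $\tau\prec_{R_1}\sigma'$ and $\Delta(\sigma,\sigma')\geq\abs{\omega_\tau}/R_A$.
\item $\Tc^2_{\beta,A}$ consists of the $\tau\notin\Tc^1_{\beta,A}$ for which we can choose $\sigma_\tau\in\Sc_\beta$ and a packet $\psi_\tau$ for $\tau$ such that $\tau\prec_{R_0}\sigma_\tau$, $\abs{\ip{f_0,\psi_\tau}}\geq\theta_A\beta$, and
\begin{equation}\label{eq:hole}
X^*\cap\spec\psi_\tau=\emptyset\quad\text{for every cap $X$ with }\Delta(X,\omega_{\sigma_\tau})\leq C_1\abs{\omega_\tau}/R_A .
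\end{equation}
\end{itemize}

\textsc{Step I.} Take $(g,h)$ with $\alpha\coloneqq\ee^{-H_K(h)}\abs{f_h(g)}>0$. We claim that one of the following holds:
\begin{itemize}
\item[(a)] $g\in Q_\sigma(R_0)$ and $\abs{f_h(g)}\lesssim\beta\ee^{-\ip{\lambda_\sigma,h}}$ for some $\beta$ and some $\sigma\in\Sc_\beta$;
\item[(b)] $(g,C_{h/A})\in\Tc^1_{\beta,A}\cup\Tc^2_{\beta,A}$ and $\alpha\lesssim\beta\ee^{-A/8}$ for some $\beta$ and $A$.
\end{itemize}

Fix $\eta\in C^\infty(\R)$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Define
\[
\vartheta_A(t)\coloneqq\ee^{-t}\eta(-t)\eta(t/A),\qquad\varphi_A\coloneqq(\vartheta_A\circ\ell_h)\chi_{C_{h/A}},\qquad b_A\coloneqq(\varphi_A(D)f)_0(g),
\]
and set $\vartheta_{1/2}\coloneqq0$, $b_{1/2}\coloneqq0$. Each derivative of $\vartheta_A$ is $O(\ee^{-t})$, uniformly in $A$. Since $\varphi_A=\vartheta_A\circ\ell_h$ near $K$, by~\eqref{eq:shift} we have $b_A=\ee^{-H_K(h)}f_h(g)$ for large $A$. Hence there is a largest $A$ such that $\abs{b_A-b_{A/2}}\geq\alpha/(4A)$, and for this $A$ we have $\abs{b_A}\geq\alpha/2$. Put $\omega\coloneqq C_{h/A}$ and $\tau\coloneqq(g,\omega)$.

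The difference $b_A-b_{A/2}$ is produced by the multiplier $((\vartheta_A-\vartheta_{A/2})\circ\ell_h)\chi_\omega$, which is $P(A)\ee^{-A/4}$-adapted to $\omega$. By Lemma~\ref{lem:rep}, $\tau$ is $\beta$-large for some $\beta\in2^\Z$ with $\beta\asymp\alpha\ee^{A/8}$. Take $\sigma\in\Sc_\beta$ with $\tau\prec_{R_0}\sigma$. If $\tau\in\Tc^1_{\beta,A}$, then (b) holds. Assume that this is not the case, so that
\[
\abs{\omega_\sigma}=\Delta(\sigma,\sigma)<s\coloneqq C_1\abs\omega/R_A .
\]

Write $\omega_\sigma=C_k$, and choose $t\geq1$ with $\abs{C_{k/t}}=s$. By Lemmas~\ref{lem:caps}(1) and~\ref{lem:vol}, all the caps $X$ with $\Delta(X,\omega_\sigma)\leq s$ lie in $C_{k/(2m\kappa^mt)}$, whose volume is $\lesssim s$. Enlarge the latter to a cap $\omega'$ of volume $C_3s$. By Lemma~\ref{lem:caps}(3), we can fix $C_3$ so large that $X-X\subseteq\frac14(\omega'-\omega')$ for all these $X$. Then $\chi_{\omega'}=1$ on a neighbourhood of each $X^*$. These choices are possible provided that $C_2\geq C_1C_3$, in which case $\abs{\omega'}\leq\abs\omega$.

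By Lemma~\ref{lem:caps}(1), $\omega$ and $\omega'$ lie in a cap of volume $\lesssim\abs\omega$. Since $\abs{\omega'}/\abs\omega=C_1C_3/R_A$, Lemmas~\ref{lem:caps}(3) and~\ref{lem:vol} show that, if $C_2$ is large enough,
\[
A\osc_{\omega'}u\leq\osc_\omega u\leq P(A)\osc_{\omega'}u
\]
for every affine $u$. In particular, $\osc_{\omega'}\ell_h\leq1$ and $\omega'-\omega'\subseteq\omega-\omega\subseteq P(A)(\omega'-\omega')$. Fix $\lambda\in\omega'$. It follows that $\varphi_A(1-\chi_{\omega'})$ is $P(A)$-adapted to $\omega$, whereas $\varphi_A\chi_{\omega'}$ is $C\ee^{-\ell_h(\lambda)}$-adapted to $\omega'$, \emph{with $C$ independent of $A$}. One of these two multipliers contributes at least $\alpha/4$ to $\abs{b_A}$.

If the first one does, then Lemma~\ref{lem:rep} shows that $\tau\in\Tc^2_{\beta,A}$, for a suitable $P_0$, and (b) holds. If the second one does, then $(g,\omega')$ is $\beta'$-large for some $\beta'\in2^\Z$ with $\beta'\asymp\alpha\ee^{\ell_h(\lambda)}$. Hence $(g,\omega')\prec_{R_0}\sigma'$ for some $\sigma'\in\Sc_{\beta'}$. By Lemma~\ref{lem:vol}, $\abs{\ell_h(\lambda_{\sigma'})-\ell_h(\lambda)}\lesssim1$. Thus (a) holds for $\beta'$ and $\sigma'$.

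\textsc{Step II.} We now use the assumption on $\mu$. For a cap $\omega=C_k$ with centroid $a$, let $\omega^\flat$ be the interior of $a+\frac12(\omega-a)$. Recall that $a-\omega\subseteq m(\omega-a)$. Hence, for $\lambda\in\omega^\flat$,
\[
\lambda+\tfrac1{2m}(\omega-a)\subseteq M_\lambda\subseteq C_{k/2},
\]
so that $\abs{\,\cdot\,}_{M_\lambda}\asymp\abs{\,\cdot\,}_\omega$ by Lemma~\ref{lem:vol}. Consequently,
\begin{equation}\label{eq:core}
\int_{g_0Q_\omega(R)\times F}\ee^{-q\ip{\lambda,h}}\,\dd\mu(g,h)\lesssim R^dv_\omega^r\qquad(g_0\in\Nc,\ \lambda\in\omega^\flat,\ R\geq1).
\end{equation}
In particular, the points satisfying (a) contribute at most $C\Sigma_0$ to $\int\abs f^q\,\dd\mu$, where
\[
\Sigma_0\coloneqq\sum_\beta\sum_{\sigma\in\Sc_\beta}\beta^qv_\sigma^r .
\]

Next, fix a tile $\tau$ and $A$, and let $R'_A\coloneqq C_4R_A$, with a large constant $C_4$. Let $Z$ be the set of $(g,h)$ such that $(g,C_{h/A})\sim_{R'_A}\tau$, and let $Y$ be the union of the corresponding open sets $C_h^\flat$. For $(g,h)\in Z$ we have $\abs{C_h}\geq\abs{\omega_\tau}/P(A)$ and $\Delta(C_h,\omega_\tau)\leq P(A)\abs{\omega_\tau}$. By Lemma~\ref{lem:vol}, $\abs Y\leq P(A)\abs{\omega_\tau}$, and the gauges of $C_h$ and $\omega_\tau$ agree up to a factor $P(A)$. Since $H_K(h)\leq1-\ip{\lambda,h}$ for $\lambda\in C_h$,
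\[
\ee^{qH_K(h)}\leq\frac{P(A)}{\abs{\omega_\tau}}\int_Y\ee^{-q\ip{\lambda,h}}\,\dd\lambda\qquad((g,h)\in Z).
\]
By~\eqref{eq:core} and Tonelli's theorem, the $\mu$-integral of the right-hand side over $Q_\tau(R'_A)\times F\supseteq Z$ is at most $P(A)v_\tau^r$.

For $j=1,2$, let $\Rc^j_{\beta,A}$ be a maximal subset of $\Tc^j_{\beta,A}$ in which no two distinct tiles are related by $\sim_{R'_A}$. The next two steps show, in particular, that these sets are finite. By maximality and \textsc{step I},
\begin{equation}\label{eq:main}
\int\abs f^q\,\dd\mu\lesssim\Sigma_0+\sum_AP(A)\ee^{-qA/8}(\Sigma^1_A+\Sigma^2_A),\qquad\Sigma^j_A\coloneqq\sum_\beta\sum_{\tau\in\Rc^j_{\beta,A}}\beta^qv_\tau^r .
\end{equation}

\textsc{Step III.} We prove that $\Sigma^1_A\lesssim\Sigma_0$. The underlying fact is that a tree has no more branch points than leaves.

Choose $R_2$ so that $\tau\prec_{R_1}\sigma$ implies $Q_\tau(1)\subseteq Q_\sigma(R_2)$. Fix $\beta$ and $g\in\Nc$, and let $S$ be the set of $\sigma\in\Sc_\beta$ with $g\in Q_\sigma(R_2)$. Enumerate $S$ by the farthest point rule: $\sigma_1$ is arbitrary, with $s(\sigma_1)\coloneqq\infty$, and $\sigma_j$ is chosen among the remaining elements so as to maximize $s(\sigma_j)\coloneqq\min_{i<j}\Delta(\sigma_i,\sigma_j)$. The sequence $s(\sigma_j)$ is non-increasing.

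Take $\tau\in\Rc^1_{\beta,A}$ with $g\in Q_\tau(1)$, let $\sigma,\sigma'\in S$ be as in the definition of $\Tc^1_{\beta,A}$, and put $t\coloneqq\abs{\omega_\tau}/(\kappa^mR_A)$. If $s(\sigma)\geq t$, set $\tilde\sigma\coloneqq\sigma$. Otherwise, the rule provides $\tilde\sigma\in S$ with $s(\tilde\sigma)\geq t$ and $\Delta(\sigma,\tilde\sigma)<t$. Define $\tilde\sigma'$ in the same way. Then $\Delta(\tau,\tilde\sigma),\Delta(\tau,\tilde\sigma')\lesssim\abs{\omega_\tau}$.

If $\tilde\sigma\neq\tilde\sigma'$, let $\rho$ be the later of the two, so that $t\leq s(\rho)\leq\Delta(\tilde\sigma,\tilde\sigma')\lesssim\abs{\omega_\tau}$. If $\tilde\sigma=\tilde\sigma'\eqqcolon\rho$, then $\Delta(\sigma,\rho)\geq t$ or $\Delta(\sigma',\rho)\geq t$ by Lemma~\ref{lem:caps}(1). The corresponding tile must be $\rho$ itself, so that $t\leq\abs{\omega_\rho}\lesssim\abs{\omega_\tau}$. In both cases $v_\tau\lesssim v_\rho$ by~\eqref{eq:comp}.

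Suppose that $\tau$ and $\tau'$ lead to the same $\rho$ and to the same case. Then $\abs{\omega_\tau}$ and $\abs{\omega_{\tau'}}$ agree up to a factor $CR_A$, $\Delta(\tau,\tau')\lesssim\max(\abs{\omega_\tau},\abs{\omega_{\tau'}})$, and $g\in Q_\tau(1)\cap Q_{\tau'}(1)$. For large $C_4$ this gives $\tau\sim_{R'_A}\tau'$, that is, $\tau=\tau'$. Hence $\tau\mapsto\rho$ is at most two-to-one, and
\[
\sum_{\tau\in\Rc^1_{\beta,A}}v_\tau^{r-1}\mathbf 1_{Q_\tau(1)}(g)\lesssim\sum_{\sigma\in\Sc_\beta}v_\sigma^{r-1}\mathbf 1_{Q_\sigma(R_2)}(g).
\]
It remains to integrate in $g$, multiply by $\beta^q$ and sum over $\beta$.

\textsc{Step IV.} We prove that $\Rc^2_{\beta,A}$ is separated and that
\begin{equation}\label{eq:R2}
\sum_{\tau\in\Rc^2_{\beta,A}}v_\tau\lesssim\theta_A^{-2}\beta^{-2}I_\beta .
\end{equation}
Suppose that $\tau,\tau',\tau''$ violate separation, with $\abs{\omega_{\tau''}}\leq\abs{\omega_{\tau'}}\leq\abs{\omega_\tau}$. By Lemma~\ref{lem:caps}, $\Delta(\tau',\tau'')\lesssim\abs{\omega_{\tau'}}$ and $\Delta(\tau,\tau')\lesssim\abs{\omega_\tau}$. Since $Q_\tau(1)$ meets $Q_{\tau'}(1)$ and $\tau\not\sim_{R'_A}\tau'$, we have $\abs{\omega_{\tau'}}<\abs{\omega_\tau}/R_A$, if $C_4$ is large. Moreover, $\tau\prec_C\tau'\prec_{R_0}\sigma_{\tau'}$, so that $\tau\prec_{R_1}\sigma_{\tau'}$ if $R_1$ is large. As $\tau\notin\Tc^1_{\beta,A}$, this forces $\Delta(\sigma_{\tau'},\sigma_\tau)<\abs{\omega_\tau}/R_A$. Therefore,
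\[
\Delta(\tau'',\sigma_\tau)\leq\kappa^{2m}\max\big(\Delta(\tau'',\tau'),\Delta(\tau',\sigma_{\tau'}),\Delta(\sigma_{\tau'},\sigma_\tau)\big)\leq C_1\abs{\omega_\tau}/R_A
\]
if $C_1$ is large. By~\eqref{eq:hole}, $\spec\psi_\tau$ does not meet $\spec\psi_{\tau''}$, a contradiction.

For a finite subset of $\Rc^2_{\beta,A}$, form $\Psi$ and $V$ as in Lemma~\ref{lem:bessel}, with suitable unimodular $c_\tau$. Grouping the tiles according to $\sigma_\tau$, we obtain from that lemma and the Cauchy--Schwarz inequality
\[
\norm\Psi_1\lesssim\Big(V\sum_{\sigma\in\Sc_\beta}v_\sigma\Big)^{1/2}\lesssim\beta^{-1}(I_\beta V)^{1/2}.
\]
Hence $\theta_A\beta V\leq\ip{f_0,\Psi}\leq I_\beta^{1/2}\norm\Psi_2+\beta\norm\Psi_1\lesssim(I_\beta V)^{1/2}$, which gives~\eqref{eq:R2}.

\textsc{Step V.} Assume that $p>2$. Then $\sum_\beta\beta^{p-2}I_\beta\lesssim\norm{f_0}_p^p=1$. Since $r\geq1$, Lemma~\ref{lem:stop} and~\eqref{eq:R2} give $\Sigma_0\lesssim1$ and $\Sigma^2_A\lesssim\theta_A^{-2r}$. The series in~\eqref{eq:main} is thus dominated by $\sum_AP(A)\ee^{-r(p-2)A/8}<\infty$.

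Finally, assume that $p=2<q$, so that $r>1$. Lemma~\ref{lem:count}, applied to the $\Sc_\beta$ with $\theta=1$, gives $\Sigma_0\lesssim1$ and $\beta^2v_\sigma\lesssim1$. For $\tau\in\Rc^2_{\beta,A}$ we have $v_\tau\lesssim v_{\sigma_\tau}$, so that $\theta_A^2\beta^2v_\tau\lesssim\theta_A^2$. The same lemma, with $\theta=\theta_A$, now gives $\Sigma^2_A\lesssim\theta_A^{r-1-q}$. The series in~\eqref{eq:main} is dominated by $\sum_AP(A)\ee^{-(r-1)A/8}<\infty$.
\end{proof}

In particular, the supremum over $h$ in~\eqref{eq:PP} can be moved inside the norm.

\begin{cor}\label{cor:max}
Let $K$ be hyperbolic and $p\in(2,\infty)$. Then
\[
\norm[\Big]{\sup_{h\in F}\ee^{-H_K(h)}\abs{f_h}}_p\lesssim\norm{f_0}_p\qquad(f\in\Bc^p_K(\Nc)).
\]
\end{cor}

\begin{proof}
Let $h\colon\Nc\to F$ be a Borel function with finitely many values, and let $\mu$ be the image of $\ee^{-pH_K(h(g))}\dd g$ under $g\mapsto(g,h(g))$. Then $[\mu]_{p,p}\leq1$. Apply Theorem~\ref{teo:A} and the monotone convergence theorem.
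\end{proof}

\begin{cor}\label{cor:rkt}
Let $n=0$, take $K,p,q$ as in Theorem~\ref{teo:A}, and put $k_w(z)\coloneqq(2\pi)^{-m}\int_K\ee^{i\ip{\lambda,z-\overline w}}\,\dd\lambda$. Then $\mu$ is $q$-Carleson for $\Bc^p_K(F)$ if and only if
\[
\sup_{w\in F_\C}\norm{k_w}_{L^q(\mu)}/\norm{k_w}_{L^p(F)}<\infty .
\]
\end{cor}

\begin{proof}
By the Hausdorff--Young inequality and~\eqref{eq:doub}, $\norm{k_{x+ih}}_p\lesssim\ee^{H_K(h)}\abs{C_h}^{1-1/p}$. In particular, $k_w\in\Bc^p_K(F)$ and the condition is necessary. Conversely, let the supremum be at most $1$, and take $\lambda\in C_h^\flat$. Then $f^\lambda=\int_Ff^\lambda(x-ih)k_{x+ih}\,\dd x$, and $\norm{f^\lambda(\,\cdot\,-ih)}_1\lesssim\ee^{-H_K(h)}/\abs{C_h}$ by~\eqref{eq:test}. Minkowski's inequality gives $\norm{f^\lambda}_{L^q(\mu)}\lesssim\abs{C_h}^{-1/p}$, and likewise for the translates of $f^\lambda$. This yields~\eqref{eq:core}, which is the only property of $\mu$ used in the proof of Theorem~\ref{teo:A}.
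\end{proof}

\section{Counterexamples}\label{sec:5}

\begin{teo}\label{teo:B}
Assume that $m\geq2$, and take $p\in(0,\infty)$ and a convex body $K\subseteq\Lambda_+$. The following conditions are equivalent:
\begin{enumerate}
\item every positive Radon measure $\mu$ with $[\mu]_{p,p}<\infty$ is $p$-Carleson for $\Bc^p_K(\Nc)$;
\item $p>2$ and $K$ is hyperbolic.
\end{enumerate}
\end{teo}

When $n=0$, the assumption $K\subseteq\Lambda_+$ is void. We begin with two constructions in this case. Denote by $\Gamma_p(K)$ the supremum of $\int\abs f^p\,\dd\mu$ over all $\mu$ on $F_\C$ with $[\mu]_{p,p}\leq1$ and all $f\in\Bc^p_K(F)$ with $\norm{f_0}_p\leq1$.

Both constructions use the following remark. Let $\nu$ be a positive measure on $F$, and suppose that its convolution with some probability measure carried by $Q_\lambda$ has density at most $B$. Since $Q_\lambda$ is convex,
\begin{equation}\label{eq:avg}
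\nu(x+Q_\lambda)\leq B\abs{x+2Q_\lambda}=2^mB\abs{Q_\lambda}\qquad(x\in F).
\end{equation}

\begin{prop}\label{prop:flat}
Let $n=0$. If $K$ is not hyperbolic, then $\Gamma_p(K)=\infty$ for every $p\in(0,\infty)$.
\end{prop}

The proof transplants Carleson's counterexample~\cite{Carleson2} (cf.~also~\cite[(1.4)]{LPR}), which reads as follows. For every $\delta>0$ there is a finite family of dyadic rectangles $R\subseteq[0,1]^2$ such that $\sum\abs R=1$, $\abs{\bigcup R}<\delta$, and $\sum_{R\subseteq R'}\abs R\leq\abs{R'}$ for every dyadic rectangle $R'$. The passage to holomorphic functions by reflections is due to Chalmoukis and Dayan (cf.~\cite[Section 3.5]{LPR}).

\begin{proof}
\textsc{Step I.} Take such a family. Let $z_R\in\C^2$ have the centre of $R$ as real part and its side lengths as imaginary part, and put $\mu_0\coloneqq\sum\abs R\delta_{z_R}$. For $t\in(0,\infty)^2$, let $B_t\coloneqq\{x\in\R^2\colon\abs{x_j}\leq1/(4t_j),\ j=1,2\}$. For $a_1,a_2\geq0$, the packing condition shows that the $R$ with $\Re z_R\in x+B_t$ and $t_j\Im z_{R,j}\leq2^{a_j}$ have total area $\lesssim2^{a_1+a_2}\abs{B_t}$. Summing over the integers $a_1,a_2$, we get
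\begin{equation}\label{eq:quilt}
\int_{\Re z\in x+B_t}\ee^{-p\,t\cdot\Im z}\,\dd\mu_0(z)\lesssim\abs{B_t}\qquad(x\in\R^2,\ t\in(0,\infty)^2).
\end{equation}

Fix an integer $k$ with $s\coloneqq kp\geq2$. The double Poisson integral of $\mathbf 1_{\bigcup R}$ is $\gtrsim1$ at every $z_R$. By M.~Riesz's theorem, $\mathbf 1_{\bigcup R}$ is the sum of four functions of $L^s$ norm $\lesssim\delta^{1/s}$, with spectra in the four quadrants. The Poisson integral of one of them has norm $\gtrsim1$ in $L^s(\mu_0)$. After reflections in the axes, which preserve~\eqref{eq:quilt}, its spectrum lies in $[0,\infty)^2$. Approximate it in $L^s$ by a Schwartz function with compact spectrum in $(0,\infty)^2$, and let $b$ be the $k$-th power of the entire extension of the latter. Then $b\neq0$ and
\begin{equation}\label{eq:bad}
\int\abs b^p\,\dd\mu_0\gtrsim\delta^{-1}\norm b_{L^p(\R^2)}^p .
\end{equation}
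Dilating $b$ and $\mu_0$, and renormalizing $\mu_0$, we may keep~\eqref{eq:quilt} and~\eqref{eq:bad} and assume that the spectrum $X$ of $b$ lies in the triangle $T$.

\textsc{Step II.} Apply Lemma~\ref{lem:corner} to $X$, and write $\iota(t)=\iota(0)+t_1e_1+t_2e_2$. Then $(e_1,e_2)$ is biorthogonal to $(h_1,h_2)$, and $\ip{\iota(0),h_j}=-H_K(h_j)$. Let $W\subseteq F$ be the annihilator of $e_1,e_2$. Write $z=z_1h_1+z_2h_2+w$ with $w\in W_\C$ and $z_j=x_j+iy_j$, and normalize the measure on $W$ so that $\dd x=\dd x_1\,\dd x_2\,\dd w$. Define
\[
f(z)\coloneqq\ee^{i\ip{\iota(0),z}}b(z_1,z_2)\chi(w),\qquad\dd\mu\coloneqq\ee^{-p\sum_jy_jH_K(h_j)}\,\dd\mu_0(z_1,z_2)\,\dd w .
\]
Here $\dd w$ is carried by $W$, and $\chi\neq0$ is the entire extension of a Schwartz function on $W$ whose spectrum is so close to $0$ that $f$ has spectrum in $K$. Then $f\in\Bc^p_K(F)$, and~\eqref{eq:bad} gives $\int\abs f^p\,\dd\mu\gtrsim\delta^{-1}\norm{f_0}_p^p$.

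Take $\lambda\in\inn K$, and put $t_j\coloneqq\ell_{h_j}(\lambda)>0$. Then $\ee^{-p\ip{\lambda,\Im z}}\dd\mu=\ee^{-p\,t\cdot y}\,\dd\mu_0\,\dd w$. Since $0\leq\ell_{h_j}\leq2t_j$ on $M_\lambda$, the rectangle $\{x_1h_1+x_2h_2\colon x\in B_t\}$ lies in $Q_\lambda$. Applying~\eqref{eq:avg} with the uniform measure on this rectangle, and using~\eqref{eq:quilt}, we get $[\mu]_{p,p}\lesssim1$. Hence $\Gamma_p(K)\gtrsim1/\delta$.
\end{proof}

\begin{prop}\label{prop:two}
Let $n=0$ and $m\geq2$. If $K$ is strictly convex, then $\Gamma_p(K)=\infty$ for every $p\in(0,2]$.
\end{prop}

We place the frequencies of $f$ on a finite Cantor set near $\partial K$. At each scale, the measure is put where the contributions of the next generation are in phase.

\begin{proof}
Fix an integer $N\geq128$, and put $J\coloneqq2^N$. Consider the words $u$ of length at most $J$ in the letters $1,\dots,N$. Call those of length $J$ \emph{leaves}, and the others \emph{nodes}. Let $N_u$ be the number of leaves which begin with $u$. Choose $L$ so that the total number of words is at most $\ee^{pL/2}$, hence at most $\ee^L$. Set
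\[
\alpha(w)\coloneqq\frac12\left(1+\frac{\Re w}{\max(1,\abs w)}\right)\qquad(w\in\C).
\]
This is a Lipschitz function with values in $[0,1]$, whose mean on every circle centred at $0$ is $1/2$.

\textsc{Step I.} We construct inductively open balls $U_u$ with centres $c_u\in\partial K$. The ball for the empty word is arbitrary. Let $u$ be a node. By strict convexity, we can choose $h_u\in F$ so that $\ell_u\coloneqq\ell_{h_u}$ vanishes at $c_u$ and $K\cap\{\ell_u\leq L\}\subseteq U_u$. Since $m\geq2$, the set $\partial K\cap U_u\cap\{\ell_u<\ee^{-L}\}$ is uncountable. Choose in it points $c_{u1},\dots,c_{uN}$ which are linearly independent over $\Q$. By the Kronecker--Weyl theorem, there is $r_u>0$ such that the mean of
\[
y\mapsto\prod_{s=1}^N\alpha\big(w_s\ee^{i\ip{c_{us},y}}\big)
\]
over $B_F(0,r_u)$ is at most $2/J$, uniformly for $\abs{w_s}\leq N^J$. Finally, let the $U_{us}$ be pairwise disjoint balls contained in $U_u\cap\{\ell_u<\ee^{-L}\}$, with a radius $\varepsilon_u$ such that $\varepsilon_ur_u\leq N^{-J-1}/J$.

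For each leaf $l$ choose $\lambda_l\in U_l\cap\inn K$, so that the $\lambda_l$ are linearly independent over $\Q$. Define, for words and for nodes respectively,
\[
G_u(z)\coloneqq\sum_{l\text{ begins with }u}\ee^{i\ip{\lambda_l,z}},\qquad a_u(x)\coloneqq\prod_{s=1}^N\alpha\big(N_{us}^{-1/2}G_{us}(x)\big).
\]
Let $\mu$ be the sum, over all nodes, of the measures $\ee^{-pH_K(h_u)}a_u(x)\,\dd x$ on $F+ih_u$.

\textsc{Step II.} We show that $[\mu]_{p,p}\lesssim1$, uniformly in $N$. For $\abs y\leq r_u$, the difference $G_{us}(x+y)-G_{us}(x)\ee^{i\ip{c_{us},y}}$ has modulus at most $N^J\varepsilon_ur_u\leq1/(NJ)$. Hence the mean of $a_u$ over every ball of radius $r_u$ is at most $3/J$.

For $\lambda\in\inn K$ and $x\in F$, we have to bound
\[
\sum_u\ee^{-p\ell_u(\lambda)}\frac1{\abs{Q_\lambda}}\int_{x+Q_\lambda}a_u .
\]
The nodes with $\ell_u(\lambda)>L/2$ contribute at most $1$. For the others, $M_\lambda\subseteq K\cap\{\ell_u\leq L\}\subseteq U_u$. These are therefore initial segments of a single word, and there are at most $J$ of them. The longest one contributes at most $1$. For each remaining $u$, the set $M_\lambda$ lies in some $U_{us}$, so that $B_F(0,r_u)\subseteq Q_\lambda$. By~\eqref{eq:avg}, its contribution is at most $3\cdot2^m/J$. Thus $[\mu]_{p,p}\leq2+3\cdot2^m$.

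\textsc{Step III.} Let $\mathbb E$ denote the mean of almost periodic functions on $F$. Under $\mathbb E$, the $\ee^{i\ip{\lambda_l,x}}$ are distributed as independent uniform variables on the unit circle. Fix a node $u$, and put $X_s\coloneqq N_{us}^{-1/2}G_{us}$. These variables are independent and rotation invariant, with $\mathbb E\abs{X_s}^2=1$ and $\mathbb E\abs{X_s}^4\leq2$. They remain independent for the probability with density $Ja_u=\prod_s2\alpha(X_s)$. For this probability they have second moment $1$, and the expectation of $\Re X_s$ is
\[
\tfrac12\,\mathbb E\min(\abs{X_s},\abs{X_s}^2)\geq\tfrac12\,\mathbb E\big(\abs{X_s}^2-\tfrac14\abs{X_s}^4\big)\geq\tfrac14 .
\]
By Chebyshev's inequality, $\abs{\sum_sX_s}\geq N/8$, that is, $\abs{G_u}\geq(NN_u)^{1/2}/8$, with probability at least $1-64/N\geq1/2$.

Let $G$ correspond to the empty word. We have $\ell_u(\lambda_l)<\ee^{-L}$ if $l$ begins with $u$, and $\ell_u(\lambda_l)>L$ otherwise. Hence $\abs{\ee^{-H_K(h_u)}G(x+ih_u)-G_u(x)}\leq1$ on $F$, and
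\[
\mathbb E\big(a_u\ee^{-pH_K(h_u)}\abs{G(\,\cdot\,+ih_u)}^p\big)\geq\frac1{2J}\left(\frac{NN_u}{256}\right)^{p/2}.
\]
Since $p\leq2$, the sum of $N_u^{p/2}$ over the nodes of any given length is at least $N^{Jp/2}$, and $N^{Jp/2}\geq\mathbb E\abs G^p$. Summing over the $J$ possible lengths, we obtain
\[
\sum_u\mathbb E\big(a_u\ee^{-pH_K(h_u)}\abs{G(\,\cdot\,+ih_u)}^p\big)\geq\frac12\left(\frac N{256}\right)^{p/2}\mathbb E\abs G^p .
\]
Finally, let $\chi$ be the entire extension of a Schwartz function with compact spectrum and $\norm\chi_p=1$. For small $\varepsilon>0$, the function $f(z)\coloneqq\varepsilon^{m/p}G(z)\chi(\varepsilon z)$ belongs to $\Bc^p_K(F)$. As $\varepsilon\to0^+$, $\int\abs f^p\,\dd\mu$ tends to the left-hand side above, and $\norm{f_0}_p^p$ tends to $\mathbb E\abs G^p$. Hence $\Gamma_p(K)\gtrsim N^{p/2}$ for every $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:B}]
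By Theorem~\ref{teo:A}, (2) implies (1). If (2) fails, then $\Gamma_p(K)=\infty$ by Propositions~\ref{prop:flat} and~\ref{prop:two}, since hyperbolic bodies are strictly convex. Choose measures $\mu_j$ on $F_\C$ with $[\mu_j]_{p,p}\leq1$, and functions $f^j\in\Bc^p_K(F)$ with $\norm{f^j_0}_p\leq1$ and $\int\abs{f^j}^p\,\dd\mu_j\geq4^j$. Then $\mu\coloneqq\sum_{j\geq1}2^{-j}\mu_j$ satisfies $[\mu]_{p,p}\leq1$, and in particular is a Radon measure.

Place $\mu$ on $\{0\}\times F_\C\subseteq E\times F_\C$. Every left translate of $Q_\lambda\subseteq\Nc$ meets $\{0\}\times F$ either in the empty set or in a translate of the corresponding subset of $F$, whose measure is $\lesssim\abs{Q_\lambda}$. Hence $[\mu]_{p,p}$ remains finite. Since $K\subseteq\Lambda_+$, there is $c>0$ such that $H_K(\Phi(\zeta))\leq-c\abs\zeta^2$. By~\eqref{eq:PP} on $F$, the functions $(\zeta,z)\mapsto f^j(z)$ are therefore bounded in $\Bc^p_K(\Nc)$. As $\int\abs{f^j}^p\,\dd\mu\geq2^j$, the measure $\mu$ is not $p$-Carleson.
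\end{proof}

\end{document}
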